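\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\NC}{\mathrm{NesCob}}
\DeclareMathOperator{\nes}{nes}
\newcommand{\cube}{[\![D]\!]}

\begin{document}

\title[Nested Khovanov homology]
{On nested Khovanov homology\\[0.2cm] and its sign assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Beliakova and Wagner that
the nested Khovanov complex of a link diagram is isomorphic to the ordinary
one. We write down the signs in the nested differential by a closed formula.
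With these signs the isomorphism is a change of variables, and no square or
cube of the nested theory has to be inspected. We also reprove the
classification of the strict extended quantum field theories that agree with
Khovanov's modulo 2, using only the unit and counit relations and one
Frobenius relation.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov's categorification of the Jones polynomial \cite{Kho} is obtained by
applying a $(1+1)$--dimensional TQFT $F_{\Kh}$ to the hypercube of resolutions
$\cube$ of a link diagram $D$. This TQFT does not see how the circles of a
resolution lie in the plane. In their work on Springer fibers, Stroppel and
Webster \cite{SW} met a variant which does: the map assigned to a pair of
pants acquires signs when one leg is inside the other. Beliakova and Wagner
\cite{BW} studied this nested theory $F$ as an extended quantum field theory
(EQFT) on a category $\NC$ of embedded cobordisms.

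Some faces of $\cube$ commute under $F$ and others anticommute. To get a
complex, one needs a \emph{sign assignment}, i.e.\ signs on the edges that
make all faces anticommute. The main result of \cite{BW} is the following.

\begin{Thm}\label{main}
For any link diagram $D$ the nested theory admits a sign assignment. For any
such assignment, the complexes $F\cube$ and $F_{\Kh}\cube$ are isomorphic
over $\Z[t]$.
\end{Thm}

The proof in \cite{BW} uses obstruction theory twice. First, $F$ is checked on
the relations of $\NC$, and the existence of a sign assignment is deduced from
Bergman's Diamond Lemma and an inspection of ten cubes. Secondly, the two
hypercubes are joined into one of a dimension higher. Its new faces are
computed in eight tables, and two further cubes have to be checked for each
relation. We know of no other published proof; an independent result by a
student of Stroppel, which we have not seen, is mentioned in \cite{BW}.

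Here we avoid both obstruction problems by giving the answer.
\emph{Take Khovanov's signs, and reverse the sign of a split whenever its inner
outgoing circle (either one, if they are not nested) is enclosed by an odd
number of circles.} A one--line identity, \eqref{key} below, shows that the
resulting differential is Khovanov's differential written in other variables.
This proves at once that it squares to zero and that the complexes are
isomorphic. The only fact we take from the literature for Theorem \ref{main}
is that the faces of Khovanov's own hypercube commute.

The change of variables is due to Beliakova and Wagner, and the signs in Lemma
\ref{change} can be read off case by case from their tables. Related uses of
$X\mapsto -X$ occur in the work of Manturov \cite{Man} and Hughes \cite{Hu}.
The independence of the sign assignment (Lemma \ref{signs}) is standard; see
\cite[Lemma 2.2]{ORS}, \cite{CMW}, \cite[Lemma 3.1]{BW} and, for the form
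closest to ours, \cite[Lemma 10.16]{KWZ}. We include its short proof. What we
add is the closed formula for the signs, and its use to construct the nested
complex together with the isomorphism.

The second theorem of \cite{BW} also has a short proof.

\begin{Thm}\label{main1}
Let $G$ be a strict EQFT over $\Z$, based on a $\Z_2$--extension of $\NC$,
which sends saddles to maps of degree $-1$ and agrees with Khovanov's TQFT
modulo 2. Then for any diagram $D$ it admits a sign assignment, and for any
such assignment $G\cube$ is isomorphic to the Khovanov complex. In particular,
its homology is a link invariant.
\end{Thm}

The condition on degrees is tacit in \cite{BW}, where the proof starts from
the stronger assumption that the structure constants are Khovanov's up to
sign. It cannot be dropped (Remark \ref{hyp}). The 32 cases considered there
are replaced by the equation $pq=1$ in integers.

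Section 1 recalls the nested theory and compares it with Khovanov's on a single
saddle. Section 2 passes to the hypercube and proves both theorems.

\section{Embedded cobordisms}

\subsection{Saddles}
A \emph{configuration} is a finite set of disjoint circles in the plane. The
\emph{nestedness} $\nes(a)$ of one of its circles $a$ is the number of other
circles of the configuration that enclose $a$.

A \emph{saddle} $S:C\to C'$ changes a configuration inside a small disc $B$,
where it replaces two arcs by the other pair of disjoint arcs with the same
ends. One of $C$, $C'$ has a single circle $c$ meeting $B$, and the other has
two such circles $c_1,c_2$. The remaining circles are called \emph{passive}.
The saddle is a \emph{split} if $c\in C$ and a \emph{merge} if $c\in C'$. Its
\emph{type} is $k=1$ if $c_1$ and $c_2$ are nested, in which case $c_1$ denotes
the inner one, and $k=0$ otherwise.

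\begin{lem}\label{nest}
We have $\nes(c_2)=\nes(c)$ and $\nes(c_1)=\nes(c)+k$. The nestedness of a
passive circle has the same parity in $C$ and in $C'$.
\end{lem}

\begin{proof}
The set $c\cup c_1\cup c_2$ is connected, so a passive circle encloses all
three circles or none of them. This gives the first claim. Join a point of a
passive circle $a$ to infinity by a generic path avoiding $B$. Another circle
encloses $a$ if and only if the path crosses it an odd number of times, and
the path meets $c$ and $c_1\cup c_2$ in the same points.
\end{proof}

\subsection{Nested Frobenius system}
Let $R=\Z[t]$. Everything up to and including the proof of Theorem \ref{main}
also holds, word for word, for $R=\Z$ and $t=0$. Put $A=R[X]/(X^2-t)$. Both
theories assign to a configuration $C$ the tensor product of copies of $A$
indexed by its circles,
\[
A_C=R[X_a : a\in C]\,/\,(X_a^2-t : a\in C).
\]
For a saddle $S:C\to C'$ of type $k$, the map $F(S):A_C\to A_{C'}$ is given by
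\begin{equation}\label{F}
\begin{aligned}
\text{merge:}&& f(X_{c_1},X_{c_2})&\;\mapsto\; f\bigl((-1)^kX_c,\,X_c\bigr),\\
\text{split:}&& f(X_c)&\;\mapsto\;\bigl(X_{c_1}+(-1)^kX_{c_2}\bigr)\,f(X_{c_2}),
\end{aligned}
\end{equation}
where the coefficients of $f$ are polynomials over $R$ in the passive
variables. Evaluating on monomials, one recovers the two multiplications and
the two comultiplications of \cite[Section 2.3]{BW}. Khovanov's map
$F_{\Kh}(S)$ is given by \eqref{F} with $(-1)^k$ omitted.

For each circle $a$ of a configuration $C$ put $Y_a=(-1)^{\nes(a)}X_a$, and let
$\phi$ be the $R$--algebra automorphism of $A_C$ with $\phi(X_a)=Y_a$. Define
\[
\sigma(S)=
\begin{cases}
1&\text{if $S$ is a merge,}\\
(-1)^{\nes(c_1)}&\text{if $S$ is a split.}
\end{cases}
\]

\begin{lem}\label{change}
For every saddle $S$ we have $F(S)\circ\phi=\sigma(S)\,\phi\circ F_{\Kh}(S)$.
\end{lem}

\begin{proof}
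We rewrite \eqref{F} in the variables $Y_a$, using Lemma \ref{nest}. The
passive variables $Y_a$ are the same in $C$ and in $C'$. A merge substitutes
$Y_c$ for both $Y_{c_1}$ and $Y_{c_2}$. A split substitutes $Y_{c_2}$ for $Y_c$
and multiplies by
\begin{equation}\label{key}
X_{c_1}+(-1)^kX_{c_2}=(-1)^{\nes(c_1)}\,(Y_{c_1}+Y_{c_2}).
\end{equation}
Up to the factor $\sigma(S)$, these are Khovanov's formulas.
\end{proof}

\section{Nested Khovanov homology}

\subsection{Khovanov's hypercube}
Let $D$ be a link diagram with $d$ numbered crossings. The hypercube $\cube$
has at each vertex $v\in\{0,1\}^d$ the configuration obtained by smoothing the
crossings according to $v$. Each directed edge $e:v\to w$ changes one $0$ into
a $1$, and we identify it with the corresponding saddle.

Let $G$ be $F$, $F_{\Kh}$, or any other rule assigning linear maps
$A_C\to A_{C'}$ to saddles. Given a function $s$ from the edges to
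$\Z_2=\{\pm1\}$, let $G\cube$ be the direct sum of the modules $A_C$ over all
vertices, with the usual gradings, equipped with the map
\[
\partial_s=\sum_e s(e)\,G(e).
\]

\begin{dfn}
The function $s$ is a \emph{sign assignment} for $G$ if $\partial_s^2=0$,
i.e.\ if the maps $s(e)G(e)$ anticommute around every 2--dimensional face.
\end{dfn}

The nested complex of \cite[Section 3.2]{BW} is $(F\cube,\partial_s)$ for a
sign assignment $s$. Since $F_{\Kh}$ is a TQFT, all faces commute under it
\cite{Kho,Kho1}. Hence it has the sign assignment $\kappa(e)=(-1)^j$, where $j$
is the number of $1$'s before the coordinate changed by $e$. The Khovanov
complex is $(F_{\Kh}\cube,\partial_\kappa)$.

\begin{lem}\label{signs}
For any sign assignment $s$ for $F_{\Kh}$, the complex
$(F_{\Kh}\cube,\partial_s)$ is isomorphic to the Khovanov complex.
\end{lem}

\begin{proof}
The composite of two consecutive maps $F_{\Kh}(e)$ is nonzero. Indeed, the
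first sends $1$ to $1$ or to a sum of two variables, the second kills neither
$1$ nor a variable, and nothing cancels because all coefficients are
nonnegative. As the modules are torsion free, the product of $s$ around every
face must be $-1$. The same holds for $\kappa$, so the product of $s\kappa$
around every face is $1$.

Let $\rho(v)$ be the product of $s\kappa$ along a directed path from
$(0,\dots,0)$ to $v$. It does not depend on the path, since two such paths are
related by exchanges of consecutive steps, and each exchange takes place in a
face. Thus $s(e)\rho(v)=\rho(w)\kappa(e)$ for every edge $e:v\to w$, and
multiplication by $\rho(v)$ at each vertex $v$ is an isomorphism of complexes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{change}, for every function $s$ the bijection
\[
\phi:(F_{\Kh}\cube,\partial_{\sigma s})\longrightarrow(F\cube,\partial_s)
\]
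commutes with the maps $\partial$. Hence $s$ is a sign assignment for $F$ if and
only if $\sigma s$ is one for $F_{\Kh}$. In particular, $s=\sigma\kappa$ is a
sign assignment for $F$, and for this choice the source of $\phi$ is the
Khovanov complex itself. For any other sign assignment, the source is
isomorphic to the Khovanov complex by Lemma \ref{signs}.
\qed

\medskip
The isomorphism multiplies each monomial by a sign. So it preserves the
gradings and descends to every specialization of $t$.

\begin{remark}
We did not need to know which faces anticommute under $F$, but $\sigma$ tells
us this as well. Color the complement of $D$ like a checkerboard, with the
unbounded region white. Give each crossing the color of the strip between the
two arcs of its $0$--smoothing. For a split, this strip is enclosed by
$\nes(c)+1-k$ circles. Hence $\sigma(e)=-1$ exactly when $e$ is a split at a
white crossing.

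The two routes around a face contain equally many splits. So the face
anticommutes if and only if each route has exactly one split and these occur
at two crossings of different colors. Suppose that the single splits occur at
different crossings. If both routes begin with a merge, the two strips join the
same two circles, so they lie in the same region and have the same color. If
both begin with a split, the strips are attached to one circle with alternating
ends, so they lie on opposite sides of it and have different colors. The latter
faces are therefore the only anticommutative ones. They are the torus faces
(T1) of \cite{BW}.
\end{remark}

\subsection{Proof of Theorem \ref{main1}}
We first recall the terms from \cite{BW}. The objects of $\NC$ are
configurations. Its morphisms are generated by the merges $m_k$ and the splits
$\Delta_k$ of types $k=0,1$, the birth $\eta$, the death $\epsilon$ and the
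permutation. With inner circles written first, the following relations hold in
$\NC$:
\begin{gather}
m_k(\eta\otimes\id)=\id=(\epsilon\otimes\id)\Delta_k\qquad(k=0,1),\label{left}\\
m_0(\id\otimes\eta)=\id=(\id\otimes\epsilon)\Delta_0,\label{right}\\
\Delta_1m_0=(m_1\otimes\id)(\id\otimes\Delta_1).\label{frob}
\end{gather}
The first two lines cancel a saddle against a birth or a death. For the
Frobenius type relation \eqref{frob}, place a small circle in the hollow of a
horseshoe--shaped one. One saddle joins the two circles, another closes the
horseshoe, and they can be performed in either order.

In a $\Z_2$--extension the relations are modified by signs. A strict EQFT $G$
based on it assigns a copy of a fixed module to each circle, and to each
generator a linear map on the tensor factors involved, the permutation
exchanging two factors. These maps satisfy
\eqref{left}--\eqref{frob} up to sign. We denote them by the same letters as
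the generators.

In Theorem \ref{main1} the module is $A=\Z[X]/(X^2)$, with $\deg 1=1$ and
$\deg X=-1$. By hypothesis, $m_k(X\otimes X)=0$ and
\begin{gather*}
m_k(1\otimes1)=a_k,\qquad m_k(1\otimes X)=b_kX,\qquad m_k(X\otimes1)=p_kX,\\
\Delta_k(1)=a'_k\,X\otimes1+q_k\,1\otimes X,\qquad
\Delta_k(X)=b'_k\,X\otimes X,
\end{gather*}
with odd integer coefficients. Write $\eta(1)=u+u'X$. Evaluating \eqref{left}
on $1$ gives
\[
ua_k+u'p_kX=\pm1,\qquad a'_k\,\epsilon(X)+q_k\,\epsilon(1)X=\pm1 .
\]
So $u'=\epsilon(1)=0$, while $u$, $\epsilon(X)$, $a_k$ and $a'_k$ are signs.
Evaluating \eqref{left} on $X$ then gives $b_k=a_k$ and $b'_k=a'_k$.

Changing the sign of $m_k$ or $\Delta_k$ preserves the relations up to sign. It
also preserves the family of maps $\partial_s$, since the change can be
absorbed in $s$. We may therefore assume that $a_k=b_k=a'_k=b'_k=1$. Now
\eqref{right} gives $p_0=q_0=1$. Both sides of \eqref{frob} send $1\otimes1$ to
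$\Delta_1(1)\neq0$, so this relation holds with the plus sign. On $X\otimes 1$
it reads
\[
X\otimes X=p_1q_1\,X\otimes X .
\]
Hence $p_1=q_1=1$ or $p_1=q_1=-1$. In the first case $G=F_{\Kh}$ on saddles,
and Lemma \ref{signs} applies. In the second case $G=F$ on saddles, and Theorem
\ref{main} with $t=0$ applies. Finally, the homology of the Khovanov complex is
a link invariant by \cite{Kho}.
\qed

\begin{remark}\label{hyp}
Without the condition on degrees Theorem \ref{main1} fails. The specialization
$t=4$ of $F_{\Kh}$ is a TQFT over $\Z$ which agrees with Khovanov's modulo 2.
Over $\Q$, in the basis $1,X/2$, it has Lee's multiplication and twice Lee's
comultiplication. The factors $2$ are removed by rescaling the vertices, as the
number of splits on a directed path depends only on its ends. So the homology
of any knot has rank two \cite{Lee}, whereas the Khovanov homology of the
trefoil has rank four.
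\end{remark}

\begin{remark}
Nothing new arises if the permutation is allowed to act by an arbitrary map
$P$, which played no role in the computation above. The relations that slide a
birth through a permutation show that, on $1\otimes A+A\otimes1$, the map $P$
is the exchange of factors times a sign $\alpha$. Those that slide a death give
$P(X\otimes X)=\alpha\,X\otimes X+\beta\,1\otimes1$, and $P^2=\pm\id$ forces
$\beta=0$. The sign $\alpha$ is again absorbed in $s$.
\end{remark}

\end{document}
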